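\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{statement}{Statement}

\title{On quasi-St\"ackel Hamiltonians in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liouville integrable quasi-St\"ackel systems are classified for every $n\ge3$ and for every St\"ackel matrix which has no subsystem with one or two degrees of freedom. Magnetic terms can couple two equations only if the corresponding rows of the matrix trace the same conic or two intersecting lines. The conic gives the known two- and three-dimensional systems. The lines give one two-dimensional system and three families which exist in any dimension. In particular, the Benenti case has no nontrivial deformations for $n\ge4$. Marikhin's symmetric three-dimensional system is brought to the St\"ackel form by an explicit canonical transformation, which yields its general solution.
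\end{abstract}

\section{St\"ackel and quasi-St\"ackel Hamiltonians}

A St\"ackel system \cite{stack,eis} is a set of Hamiltonians $h=(h_1,\dots,h_n)$ found from the linear equations
$$
\langle\gamma_i(q_i),h\rangle=S_i(q_i)p_i^2+u_i(q_i),\qquad i=1,\dots,n .
$$
Here $\langle\gamma,h\rangle=\sum_k\gamma^kh_k$, and the vectors $\gamma_i(q_i)\in\mathbb C^n$ are the rows of a nondegenerate matrix, which we call the St\"ackel matrix. These Hamiltonians commute with respect to the bracket $\{q_i,p_j\}=\delta_{ij}$. The choice $\gamma_i=(q_i^{n-1},\dots,q_i,1)$ is known as the Benenti case. A quasi-St\"ackel system has the same principal part and contains magnetic terms:
\begin{equation}\label{qs}
\langle\gamma_i(q_i),h\rangle=S_i(q_i)p_i^2+\sum_{j=1}^n\zeta_{ij}(\vec q\,)p_j+u_i(\vec q\,),\qquad S_i\ne0 .
\end{equation}
The $h_k$ are always functionally independent, but they commute only for special coefficients.

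For $n=2$ such systems were introduced by Marikhin and Sokolov \cite{MS1}; see also \cite{DGRW,Yehia,FF,MS2,VY}. Marikhin \cite{Mar} classified the Benenti case with $n=3$ and $S_1=S_2=S_3$, and found a symmetric and a non-symmetric family. He left open the classification for $n>3$, as well as the separation of variables for the symmetric family, which he solved for $S=1$ only. The $n$-dimensional quasi-St\"ackel Hamiltonians constructed afterwards in \cite{MB,BMD} span Poisson algebras which are in general non-commutative. Commuting integrals in a magnetic field were studied for particular principal parts in three dimensions, see e.g.\ \cite{Zh,HKMS,KRTT}.

In this article we classify the commutative systems (\ref{qs}) in all dimensions $n\ge 3$, with the St\"ackel matrix itself among the unknowns, and we solve the symmetric system for all values of its parameters.

All functions are analytic, all constants are complex, and we work near a generic point. Two systems are called \emph{equivalent} if they are related by the following operations, which preserve commutativity: renumbering; changes $q_i\to f_i(q_i)$; multiplication of the $i$-th equation by a function of $q_i$; gauge transformations $p_i\to p_i+\partial G(\vec q\,)/\partial q_i$; constant invertible affine changes of $h$.

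Let $V_i\subset\mathbb C^n$ be the linear span of all values of $\gamma_i$. Our only assumption on the St\"ackel matrix is
\begin{equation}\label{N}
\dim V_i\ge2,\qquad \dim(V_i+V_j)\ge3\quad(i\ne j).
\end{equation}
It means that no one or two of the equations can be made to contain only one or two of the Hamiltonians, respectively, by a constant linear change of $h$. It holds for every irreducible St\"ackel matrix with $n\ge3$, in particular in the Benenti case. Without (\ref{N}) the problem would contain the general two-dimensional problem as a direct summand.

\section{Quasi-St\"ackel Hamiltonians in the $n\ge3$ case}

For a function $S$ of one variable we set
\begin{equation}\label{U}
U_S(x,y)=\frac14\Bigl(\frac{S'(x)}{x-y}-\frac{3S(x)}{(x-y)^2}-\frac{S''(x)}{10}\Bigr).
\end{equation}
In the list below, the indices run over one block of $m$ equations and $\delta\ne0$ is a constant. The symbols $H_0,H_1,\dots$ denote affine functions of $h_1,\dots,h_n$ with constant coefficients. They are chosen for each block independently, subject only to (\ref{N}) and to the nondegeneracy of the St\"ackel matrix.

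\begin{statement}\label{main}
Let (\ref{N}) hold. The Hamiltonians defined by (\ref{qs}) commute if and only if the system is equivalent to a union of blocks of the following types, in disjoint sets of canonical variables.

\medskip\noindent
{\bf 1. Separated equation} ($m=1$): $\langle\gamma(q),h\rangle=S(q)p^2+u(q)$, with arbitrary $\gamma,S,u$.

\medskip\noindent
{\bf 2. Conic blocks} ($m=2$ or $m=3$):
\begin{equation}\label{C}
H_0q_i^2+H_1q_i+H_2=S(q_i)p_i^2+\sum_{j\ne i}\Bigl(-\delta\,\frac{a(q_i)a(q_j)}{q_i-q_j}\,p_j+\delta^2U_S(q_i,q_j)\Bigr),
\end{equation}
where $S=a^2$. For $m=2$, $S$ is a polynomial of degree at most $6$. For $m=3$, $a$ is a polynomial of degree at most $3$.

\medskip\noindent
{\bf 3. Two lines} ($m=2$, $\{i,j\}=\{1,2\}$):
\begin{equation}\label{L2}
H_i+q_iH_0=S_i(q_i)p_i^2+\delta\sqrt{S_1(q_1)S_2(q_2)}\,p_j-\frac{\delta^2}{4}\bigl(S_i'(q_i)q_j+\beta_jq_i^2\bigr),
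\end{equation}
where $S_i(q)=\alpha q^3+\beta_iq^2+\epsilon_iq+\omega_i$, with a common constant $\alpha$.

\medskip\noindent
{\bf 4. Concurrent lines} (any $m\ge3$). There are three families. The first is
\begin{equation}\label{La}
H_i+q_iH_0=p_i^2+\sum_{j\ne i}c_{ij}p_j ,
\end{equation}
with constants $c_{ij}=c_{ji}$ whose nonzero entries form a connected graph. The second is
\begin{equation}\label{Lb}
H_i+e^{q_i}H_0=p_i^2+\delta e^{q_i}(p_1+\dots+p_m).
\end{equation}
The third is
\begin{equation}\label{Lc}
\begin{aligned}
H_1+q_1H_0&=p_1^2+\delta q_1p_1+\delta(p_2+\dots+p_m),\\
H_j+e^{q_j}H_0&=p_j^2+\delta e^{q_j}p_1,\qquad j=2,\dots,m .
\end{aligned}
\end{equation}
\end{statement}

In the blocks of types 2--4 all spaces $V_i$ have dimension $2$ or $3$. Since $V_i=\mathbb C^n$ in the Benenti case, we obtain the following consequence.

\begin{statement}
If $\dim V_i\ge4$ for all $i$, in particular in the Benenti case with $n\ge4$, then every commutative system (\ref{qs}) is equivalent to a St\"ackel system.
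\end{statement}

\paragraph{Remark.}
1) The block (\ref{C}) with $m=2$ is the system of \cite{MS1,MS2}, and the one with $m=3$ is the symmetric system of \cite{Mar}. Thus the Benenti case with $n=3$ gives the two families of \cite{Mar}. The equality of the functions $S_i$ within a block is now a conclusion, and the separated equation of the non-symmetric family may have arbitrary $S$ and $u$.

2) Each of the families (\ref{La})--(\ref{Lc}) occurs with $m=n$ for every $n\ge3$: take $H_0=h_n$, $H_i=h_i$ for $i<n$, and $H_n=-h_1-\dots-h_{n-1}$. Equivalences cannot remove an off-diagonal coefficient $\zeta_{ij}$, so all $n$ equations of these systems are coupled.

3) The right-hand sides of (\ref{L2})--(\ref{Lc}) are integrals of Cartesian type for a particle in a magnetic field. For $m=2$ and $m=3$ such integrals were studied in \cite{DGRW} and \cite{Zh}, and we do not claim these low-dimensional expressions as new.

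\medskip
The next three subsections prove Statement \ref{main}.

\subsection{Commutativity conditions}

Put $s_i=\sqrt{S_i}$ and pass to the canonical variables $\xi_i=\int dq_i/s_i$, $P_i=s_ip_i$. The system becomes
$$
\langle\gamma_i,h\rangle=F_i,\qquad F_i=P_i^2+\sum_jz_{ij}P_j+u_i .
$$
We write $\partial_i=\partial/\partial\xi_i=s_i\,\partial/\partial q_i$, $\dot\gamma_i=\partial_i\gamma_i$ and $Z_i=\sum_jz_{ij}\partial_j$. The symbol $(i\leftrightarrow j)$ stands for the left-hand side with $i$ and $j$ interchanged.

\begin{statement}
The Hamiltonians commute if and only if, after a gauge transformation, $z_{ii}=0$, $z_{ij}=z_{ij}(\xi_i,\xi_j)$, and for all distinct $i,j,k$
\begin{align}
z_{ji}\dot\gamma_i+2(\partial_iz_{ji})\gamma_i&=(i\leftrightarrow j),\label{e1}\\
z_{ji}\partial_iz_{ik}+2z_{ik}\partial_iz_{ji}+z_{jk}\partial_kz_{ik}&=(i\leftrightarrow j),\label{e2}\\
2\partial_ju_i+z_{ji}\partial_iz_{ij}+2z_{ij}\partial_iz_{ji}&=0,\label{e3}\\
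Z_ju_i+2u_i\partial_iz_{ji}&=(i\leftrightarrow j).\label{e4}
\end{align}
\end{statement}

\begin{proof}
For $i\ne j$ the Leibniz rule gives
$$
\{F_i,F_j\}=\sum_{k,l}\gamma_i^k\gamma_j^l\{h_k,h_l\}+\langle z_{ji}\dot\gamma_i-z_{ij}\dot\gamma_j,h\rangle .
$$
For fixed $i,j$ expand $z_{ji}\dot\gamma_i-z_{ij}\dot\gamma_j=\sum_kc_k(\vec\xi\,)\gamma_k$. The St\"ackel matrix is invertible, so commutativity is equivalent to the identities
\begin{equation}\label{FF}
(2P_j\partial_j+Z_j)F_i-(2P_i\partial_i+Z_i)F_j=\sum_kc_kF_k .
\end{equation}
The terms quadratic in the momenta give
$$
\partial_jz_{ii}=\partial_iz_{jj},\qquad c_i=-2\partial_iz_{ji},\qquad c_j=2\partial_jz_{ij},
$$
and $\partial_jz_{ik}=\partial_iz_{jk}=c_k=0$ for $k\ne i,j$. Hence $z_{ii}=\partial_iG$ for some $G$, and the shift $P_i\to P_i-\frac12\partial_iG$ makes $z_{ii}=0$. The formulas for the $c_k$ are equation (\ref{e1}). The coefficients of $P_k$ and $P_j$ in (\ref{FF}) and its free term give (\ref{e2}), (\ref{e3}) and (\ref{e4}). The coefficient of $P_i$ gives (\ref{e3}) with $i,j$ interchanged.
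\end{proof}

Rescaling an equation and recomputing $\xi_i$ preserves $z_{ii}=0$. We may therefore use (\ref{e1})--(\ref{e4}) with any normalization of the rows.

Call $i$ and $j$ \emph{coupled} if $z_{ij}\not\equiv0$. This relation is symmetric. Indeed, if $z_{ij}\not\equiv0$ and $z_{ji}\equiv0$, then $\dot\gamma_j$ is proportional to $\gamma_j$ by (\ref{e1}), which contradicts $\dim V_j\ge2$. The \emph{blocks} are the connected components of the resulting graph. By (\ref{e3}), $u_i$ depends only on the variables of its own block. Consequently, all conditions whose indices belong to more than one block hold identically, and the blocks can be studied separately. A block with one element is a separated equation.

We also note a consequence of (\ref{e2}), written for the pair $j,k$ with third index $i$. If $i$ is coupled with $j$ and $k$, while $j$ and $k$ are not coupled, then
\begin{equation}\label{path}
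\partial_i(z_{ji}/z_{ki})=0 .
\end{equation}

We now regard each row as a curve in the projective space $\mathbb P^{n-1}$.

\begin{statement}\label{pair}
If $i$ and $j$ are coupled, then $\gamma_i$ and $\gamma_j$ lie either on two distinct intersecting lines or on the same nondegenerate conic.
\end{statement}

\begin{proof}
Multiply (\ref{e1}) by $z_{ji}$ and fix $\xi_j=\xi_j^0$. We see that $\partial_i(z_{ji}^2\gamma_i)$ lies in the span of $\gamma_j(\xi_j^0)$ and $\dot\gamma_j(\xi_j^0)$. Hence $V_i$ is contained in the space $E$ spanned by these two vectors and $\gamma_i(\xi_i^0)$. In the same way, $V_j$ is contained in the span of $\gamma_i(\xi_i^0),\dot\gamma_i(\xi_i^0),\gamma_j(\xi_j^0)$, which lies in $E$. By (\ref{N}), $V_i+V_j=E$ has dimension $3$.

Consider the determinants in $E$
$$
\Phi=\det(\gamma_i,\dot\gamma_i,\gamma_j),\qquad\Psi=\det(\gamma_i,\gamma_j,\dot\gamma_j).
$$
If $\Phi\equiv0$, then $V_j$ equals the span of $\gamma_i,\dot\gamma_i$, so that $V_i\subset V_j$ and $\dim (V_i+V_j)=2$. This is excluded. Thus $\Phi\not\equiv0$, and similarly $\Psi\not\equiv0$. Exterior multiplication of (\ref{e1}) by $\gamma_i\wedge\gamma_j$, $\gamma_j\wedge\dot\gamma_j$ and $\gamma_i\wedge\dot\gamma_i$ gives
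$$
z_{ji}\Phi=-z_{ij}\Psi,\qquad\partial_i(z_{ji}^2\Psi)=0,\qquad\partial_j(z_{ij}^2\Phi)=0 .
$$
Therefore $(\Phi/\Psi)^3=z_{ij}^2\Phi/(z_{ji}^2\Psi)$ is a function of $\xi_i$ divided by a function of $\xi_j$. So $\rho_i(\xi_i)\Phi=\rho_j(\xi_j)\Psi$ with nonzero $\rho_i,\rho_j$. In terms of the linear forms $\gamma_i^*=\rho_i\det(\gamma_i,\dot\gamma_i,\cdot\,)$ and $\gamma_j^*=\rho_j\det(\,\cdot,\gamma_j,\dot\gamma_j)$ on $E$, this reads
\begin{equation}\label{dual}
\gamma_i^*(\gamma_j)=\gamma_j^*(\gamma_i).
\end{equation}
Observe that if a constant vector $v\ne0$ is annihilated by all the forms $\gamma_j^*$, then $\gamma_j$ has constant direction modulo $v$, so that $\dim V_j=2$. The same is true for $i$.

Suppose that $\dim V_i=2$. Then $\gamma_i^*=\kappa(\xi_i)\ell$ with a constant form $\ell$. By (\ref{dual}), $\gamma_j^*(\gamma_i/\kappa)$ does not depend on $\xi_i$. The value of $\partial_i(\gamma_i/\kappa)$ at a generic point is therefore a nonzero vector annihilated by all $\gamma_j^*$, and $\dim V_j=2$. This is the case of two lines. The same argument applies with $i$ and $j$ interchanged.

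It remains to consider $V_i=V_j=E$. Choose three values of $\xi_j$ at which the vectors $\gamma_j$ form a basis. Define a constant bilinear form $M$ by requiring $M(\cdot,\gamma_j)=\gamma_j^*$ at these three values. Then (\ref{dual}) gives $M(\gamma_i,\cdot)=\gamma_i^*$ for all $\xi_i$. Since the values of $\gamma_i$ span $E$, it then gives $M(\cdot,\gamma_j)=\gamma_j^*$ for all $\xi_j$. It follows that $M(\gamma_i,\gamma_i)=M(\gamma_j,\gamma_j)=0$.

If $M$ were skew-symmetric, it would have a nonzero kernel vector, annihilated by all $\gamma_j^*$. This is impossible because $\dim V_j=3$. Hence $M(v,v)=0$ is a conic containing both curves. It is nondegenerate, since $\gamma_i$ does not lie on a line.
\end{proof}

A functional equation with cubes of the same type, whose solutions are conics, appears in \cite{VY} in the two-dimensional problem with constant magnetic field.

By Statement \ref{pair}, the rows of a block with $m\ge2$ are either all on one conic or all on lines.

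\subsection{Conic case}

The rows are independent and a conic spans a three-dimensional space, so $m\le3$. We normalize $\gamma_i=q_i^2e_0+q_ie_1+e_2$ with constant vectors $e_r$. Primes denote derivatives with respect to the $q$'s. For a pair of rows, say $1$ and $2$, we write $x=q_1$, $y=q_2$, $D=x-y$.

Put $z_{12}=s_1f$ and $z_{21}=s_2g$. Equation (\ref{e1}) says that
$$
g\varphi'(x)+2g_x\varphi(x)=f\varphi'(y)+2f_y\varphi(y)
$$
for all polynomials $\varphi$ of degree at most $2$. The basis $\varphi(t)=(t-x)(t-y)$, $(t-y)^2$, $(t-x)^2$ gives $g=-f$ and $(Dg)_x=(Df)_y=0$. Thus (\ref{e1}) and then (\ref{e3}) are equivalent to
\begin{equation}\label{zu}
z_{ij}=\frac{\delta_{ij}s_i}{q_j-q_i},\qquad u_i=\sum_{j\ne i}\delta_{ij}^2U_{S_i}(q_i,q_j)+v_i(q_i).
\end{equation}
In this subsection $\delta_{ij}=\delta_{ji}$ denote arbitrary constants. Since $(q_i-q_k)/(q_i-q_j)$ depends on $q_i$, relation (\ref{path}) shows that all $\delta_{ij}$ in a block are nonzero.

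Let $z=q_3$. After division by $\delta_{12}s_1s_2D$, equation (\ref{e4}) for the pair $1,2$ reads
\begin{equation}\label{D}
\partial_x\frac{u_1}{D^2}+\partial_y\frac{u_2}{D^2}
+\frac{s_3}{\delta_{12}D}\Bigl(\frac{\delta_{23}\,\partial_zu_1}{s_1(z-y)}-\frac{\delta_{13}\,\partial_zu_2}{s_2(z-x)}\Bigr)=0 .
\end{equation}
The last term is absent for $m=2$. Differentiation of (\ref{U}) gives
$$
D^5\,\partial_x\frac{U_S(x,y)}{D^2}=3R_S(x,y),\qquad
R_S(x,y)=S(x)-\frac{D}{2}S'(x)+\frac{D^2}{10}S''(x)-\frac{D^3}{120}S'''(x).
$$

\paragraph{Two rows.}
With $T_i=\delta_{12}^2S_i$, equation (\ref{D}) takes the form
\begin{equation}\label{star}
3R_{T_1}(x,y)+D^2\bigl(Dv_1'(x)-2v_1(x)\bigr)=3R_{T_2}(y,x)-D^2\bigl(Dv_2'(y)+2v_2(y)\bigr).
\end{equation}
The left-hand side is a polynomial of degree at most $3$ in $y$, and the right-hand side is such a polynomial in $x$. Hence both are equal to one polynomial $K(x,y)$ of degree at most $3$ in each variable. Putting $x=y$ in each side separately, we find $3T_1(t)=K(t,t)=3T_2(t)$. So $T_1=T_2$ is a polynomial of degree at most $6$.

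For every such polynomial $T$ the function $R_T$ is symmetric, because $R_T=(x-c)^3(y-c)^3$ for $T=(t-c)^6$. What remains of (\ref{star}) is $Dv_1'-2v_1=-Dv_2'-2v_2$. By the same argument, $v_1=v_2$ is a polynomial of degree at most $2$. Every such polynomial is a solution, as one sees by taking $(t-c)^2$. It is absorbed into $H_0,H_1,H_2$, and we obtain (\ref{C}) with $m=2$.

\paragraph{Three rows.}
Put $f_1=s_1/\delta_{23}$, $f_2=s_2/\delta_{13}$, $f_3=s_3/\delta_{12}$. Equation (\ref{e2}) for $(i,j,k)=(1,2,3)$ becomes
$$
\partial_x\frac{f_1(x)}{(x-y)^2(x-z)}+\partial_y\frac{f_2(y)}{(y-x)^2(y-z)}+\frac{f_3(z)}{(z-x)^2(z-y)^2}=0 .
$$
Solving for $f_3(z)$, we see that it is a polynomial of degree at most $3$ which takes the values $f_1(x)$ at $z=x$ and $f_2(y)$ at $z=y$. Thus
$$
f_1=f_2=f_3=b,\qquad b(t)=b_3t^3+b_2t^2+b_1t+b_0 .
$$
Conversely, for such $b$ the equation holds, since it expresses the vanishing of the sum of residues of $b(t)/\bigl((t-x)^2(t-y)^2(t-z)\bigr)$.

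Let $\Sigma=b^2$, $U=U_\Sigma$, and $\nu_i=\delta_{ij}^2\delta_{ik}^2$ for $\{i,j,k\}=\{1,2,3\}$. Then $u_i=\sum_{j\ne i}\nu_jU(q_i,q_j)+v_i$. The coefficient of $\nu_3$ in (\ref{D}) is
$$
X=\partial_x\frac{U(x,z)}{D^2}+\partial_y\frac{U(y,z)}{D^2}
+\frac{b(z)\,\partial_zU(x,z)}{D\,b(x)(z-y)}-\frac{b(z)\,\partial_zU(y,z)}{D\,b(y)(z-x)} .
$$
We claim that $X\equiv0$. This function is symmetric in $x,y$ and rational in $z$, with possible finite poles at $z=x$ and $z=y$. Put $\varepsilon=z-x$, and let functions without argument be taken at $x$. The second term of $4X$ is regular at $\varepsilon=0$. The principal parts of the first, third and fourth terms are
\begin{gather*}
-\frac{6\Sigma}{D^2\varepsilon^3}+\Bigl(\frac{6\Sigma}{D^3}-\frac{4\Sigma'}{D^2}\Bigr)\frac1{\varepsilon^2}+\Bigl(\frac{2\Sigma'}{D^3}-\frac{\Sigma''}{D^2}\Bigr)\frac1\varepsilon,\\
\frac{6\Sigma}{D^2\varepsilon^3}-\Bigl(\frac{6\Sigma}{D^3}-\frac{4\Sigma'}{D^2}\Bigr)\frac1{\varepsilon^2}+\Bigl(\frac{2b'^2+3bb''}{D^2}-\frac{8bb'}{D^3}+\frac{6b^2}{D^4}\Bigr)\frac1\varepsilon,\\
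-2b\Bigl(\frac{b'(y)}{D^3}+\frac{3b(y)}{D^4}\Bigr)\frac1\varepsilon .
\end{gather*}
Their sum is
$$
\frac{b}{D^4\varepsilon}\bigl(b''D^2-4b'D+6b-2b'(y)D-6b(y)\bigr),
$$
which vanishes by the Taylor formula for a cubic. So $X$ has no finite poles. As $z\to\infty$,
$$
4X\to-\frac1{10}\Bigl(\partial_x\frac{\Sigma''(x)}{D^2}+\partial_y\frac{\Sigma''(y)}{D^2}\Bigr)+2b_3\frac{b'(x)-b'(y)}{D}.
$$
The bracket is the sum of the finite residues of $\Sigma''(t)/\bigl((t-x)^2(t-y)^2\bigr)$, which equals $60b_3^2(x+y)+40b_2b_3$. The last term equals $6b_3^2(x+y)+4b_2b_3$. The limit is zero, and the claim follows.

The rest of (\ref{D}) is equation (\ref{star}) with $T_1=\nu_2\Sigma$ and $T_2=\nu_1\Sigma$. Applying this to all three pairs, we find that (\ref{e4}) holds if and only if $\nu_1=\nu_2=\nu_3$ and $v_1=v_2=v_3$ is a polynomial of degree at most $2$. The first condition means $\delta_{12}^2=\delta_{13}^2=\delta_{23}^2$. Setting $a=\delta_{12}b$ and $\delta=\delta_{13}\delta_{23}/\delta_{12}$, we obtain (\ref{C}) with $m=3$.

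\subsection{Case of lines}

First we show that all lines of a block pass through one point. Since the graph is connected, it is enough to prove that $V_i\cap V_j=V_i\cap V_k$ whenever $i$ is coupled with $j$ and $k$.

Let $\ell_j$ be a linear form which vanishes on $V_j$ but not on $V_i$. Equation (\ref{e1}) gives $\partial_i\bigl(z_{ji}^2\ell_j(\gamma_i)\bigr)=0$. If $j$ and $k$ are not coupled, then (\ref{path}) shows that $\ell_j$ and $\ell_k$ are proportional on $V_i$, which is the required equality.

It remains to exclude three pairwise coupled lines $1,2,3$ that form a triangle. Let $e_1,e_2,e_3$ be its vertices. For cyclic permutations $(i,j,k)$ of $(1,2,3)$, normalize $\gamma_i=e^{2t_i}e_j+e^{-2t_i}e_k$ and put $g_i=\partial_it_i\ne0$. The three components of (\ref{e1}) give
$$
z_{ij}=c_kg_ie^{t_j-3t_i},\qquad z_{ji}=-c_kg_je^{3t_j-t_i},
$$
with nonzero constants $c_k$. Then (\ref{e2}) for $(1,2,3)$ becomes
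$$
2c_1c_2g_3=c_1c_3\Bigl(\frac{dg_2}{dt_2}-g_2\Bigr)e^{t_2-6t_1}\,e^{t_3}-c_2c_3\Bigl(\frac{dg_1}{dt_1}+g_1\Bigr)e^{6t_2-t_1}\,e^{-t_3}.
$$
The left-hand side depends on $t_3$ only, so the coefficients of $e^{t_3}$ and $e^{-t_3}$ are constant. Because of the factors $e^{-6t_1}$ and $e^{6t_2}$, both must vanish. This gives $g_3=0$, a contradiction.

We may thus normalize $\gamma_i=e_i+q_ie_0$, where $e_0,e_i,e_j$ are independent for $i\ne j$ by (\ref{N}). The components of (\ref{e1}) give $\partial_iz_{ji}=\partial_jz_{ij}=0$ and $z_{ji}s_i=z_{ij}s_j$. Together with (\ref{e3}) this is equivalent to
$$
z_{ij}=c_{ij}s_i,\qquad u_i=-\frac14S_i'\sum_lc_{il}^2q_l+v_i(q_i),
$$
with constants $c_{ij}=c_{ji}$, $c_{ii}=0$. Equations (\ref{e2}) and (\ref{e4}) become
\begin{gather}
c_{ij}\,(c_{ik}s_i'-c_{jk}s_j')=0,\label{l1}\\
c_{ij}\Bigl(v_i'-\frac14S_i''\sum_lc_{il}^2q_l\Bigr)-\frac12s_i'\sum_lc_{il}^2c_{jl}s_l=(i\leftrightarrow j).\label{l2}
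\end{gather}
Terms $\kappa q_i+\kappa_i$ in $v_i$, with $\kappa$ common to the block, are absorbed into $H_0$ and $H_i$. We omit them below.

\paragraph{Two rows.}
With $\delta=c_{12}$, equation (\ref{l2}) is $v_1'-\frac14\delta^2S_1''q_2=v_2'-\frac14\delta^2S_2''q_1$. Its mixed derivative shows that $S_1'''=S_2'''$ is constant. Then $v_i=-\frac14\delta^2\beta_jq_i^2$, and we obtain (\ref{L2}).

\paragraph{Three or more rows.}
Multiplying a row by a constant $c$ and taking $cq_i$ as the new coordinate multiplies $s_i$ by $c^{3/2}$ and $s_i'$ by $c^{1/2}$. We may also shift $q_i$. Hence a constant $s_i$ can be normalized to $s_i=1$, and a nonconstant linear $s_i$ to $s_i=q_i=e^{\xi_i}$. There are three possibilities.

(a) \emph{All $s_i'$ vanish.} We take $s_i=1$. Equation (\ref{l1}) holds, and (\ref{l2}) reduces to $v_i'=v_j'$ for coupled $i,j$. This gives (\ref{La}).

(b) \emph{Some $i$ with $s_i'\not\equiv0$ has at least two neighbours.} By (\ref{l1}), any two neighbours $j,k$ of $i$ are coupled, and $s_j',s_k'\not\equiv0$. The same argument applies to each neighbour, so the graph is complete. Now (\ref{l1}) shows that all $s_i'$ are nonzero constants. After the normalization $s_i=q_i$ it gives $c_{ij}=\delta$ for all $i\ne j$. Equation (\ref{l2}) reduces to
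$$
v_i'+\tfrac12\delta^2q_i=v_j'+\tfrac12\delta^2q_j ,
$$
so $v_i=-\frac14\delta^2q_i^2$. The gauge transformation $P_i\to P_i+\frac12\delta e^{\xi_i}$ brings the block to the form (\ref{Lb}) in the variables $\xi_i,P_i$.

(c) \emph{Some $s_j'\not\equiv0$, and every such $j$ has exactly one neighbour.} Take such a $j$ and call its neighbour $1$. Since $m\ge3$, the vertex $1$ has another neighbour, so $s_1'=0$. For any neighbour $k\ne j$ of $1$, equation (\ref{l2}) for the uncoupled pair $j,k$ gives $c_{1j}s_j'=c_{1k}s_k'$. Hence $s_j'$ and $s_k'$ are nonzero constants, and $k$ has no neighbour other than $1$. The graph is a star.

After normalization we have $s_1=1$, and $s_j=q_j$, $c_{1j}=\delta$ for $j>1$. Equation (\ref{l1}) holds, and (\ref{l2}) reduces to $v_1'+\frac12\delta^2q_1=v_j'$. So $v_1=-\frac14\delta^2q_1^2$ and $v_j=0$. Taking $\xi_1=q_1$ and applying the gauge transformation $P_1\to P_1+\frac12\delta\xi_1$, we obtain (\ref{Lc}).

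In every case we have found the general solution of (\ref{e1})--(\ref{e4}), so the listed forms are sufficient as well as necessary. Statement \ref{main} is proved.

\paragraph{Remark.}
The three families are integrated by quadratures in the momentum representation. For generic fixed values of the $H_r$, equations (\ref{La}), (\ref{Lb}) and (\ref{Lc}) are equivalent to $q_i=\partial W/\partial p_i$ with, respectively,
\begin{align*}
W&=\frac1{H_0}\Bigl(\sum_i\Bigl(\frac{p_i^3}{3}-H_ip_i\Bigr)+\sum_{i<j}c_{ij}p_ip_j\Bigr),\\
W&=\sum_i\int\log(H_i-p_i^2)\,dp_i-\int^{p_1+\dots+p_m}\log(\delta t-H_0)\,dt,\\
W&=\int\frac{H_1-p_1^2}{\delta p_1-H_0}\,dp_1+\sum_{j>1}\Bigl(\int\log(H_j-p_j^2)\,dp_j-p_j\log(\delta p_1-H_0)\Bigr).
\end{align*}
For $m=n$ these are complete integrals of the Hamilton--Jacobi equations.

\subsection{Solution of the symmetric case}

Consider the block (\ref{C}) with $m=n=3$ and an arbitrary nonzero $a(t)=a_3t^3+a_2t^2+a_1t+a_0$. Put
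$$
Q(t)=\prod_k(t-q_k),\qquad I=q_1+q_2+q_3,\qquad \sigma_k=\sum_{i\ne k}\frac1{q_k-q_i}.
$$
Define the polynomials $A(t)=A_2t^2+A_1t+A_0$ and $B(t)$ by
\begin{equation}\label{AB}
A(q_k)=a(q_k)\Bigl(p_k-\frac\delta2\sigma_k\Bigr),\qquad B(t)=\delta a(t)-(A_2+\delta a_3)Q(t).
\end{equation}
We also set
$$
\widehat H(t)=H_0t^2+H_1t+H_2-\frac{\delta^2}{20}\bigl(3aa''-2a'^2\bigr)(t).
$$
The polynomial $3aa''-2a'^2$ has degree at most $2$, so the coefficients of $\widehat H$ differ from the $H_r$ by constants.

\begin{statement}\label{sov}
Let $\lambda_1,\lambda_2,\lambda_3$ be the zeroes of $B$, and let $\mu_k=A(\lambda_k)/a(\lambda_k)$. The transformation $(q,p)\to(\lambda,\mu)$ is canonical, and it brings the symmetric system to the St\"ackel form
\begin{equation}\label{sep}
\widehat H(\lambda_k)=a(\lambda_k)^2\mu_k^2,\qquad k=1,2,3 .
\end{equation}
\end{statement}

The proof uses polynomials $A,B,C$ of Jacobi--Mumford type \cite{Mum}, and the choice of the zeroes of $B$ as coordinates follows Sklyanin's recipe \cite{Skl}.

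\begin{proof}
Write $Y_k=A(q_k)$ and $q_{ki}=q_k-q_i$. Substituting $a(q_k)p_k=Y_k+\frac\delta2a(q_k)\sigma_k$, we find that the right-hand side of the $k$-th equation (\ref{C}) is
\begin{equation}\label{Fk}
Y_k^2+\delta a(q_k)\sum_{i\ne k}\frac{Y_k-Y_i}{q_{ki}}+\frac{\delta^2}4\Bigl(a(q_k)N_k-\frac15S''(q_k)\Bigr),
\end{equation}
where
$$
N_k=a(q_k)\Bigl(\sigma_k^2-3\sum_{i\ne k}\frac1{q_{ki}^{2}}\Bigr)+2a'(q_k)\sigma_k-2\sum_{i\ne k}\frac{a(q_i)\sigma_i}{q_{ki}} .
$$
The quantity $N_k$ is the sum of the finite residues of $a(t)Q''(t)/\bigl((t-q_k)Q(t)\bigr)$. Expansion at infinity gives $N_k=a''(q_k)+4(a_2+a_3I)$. The sum in (\ref{Fk}) equals $A_2(q_k+I)+2A_1$, and $aa''-\frac15S''=\frac15(3aa''-2a'^2)$. The system is therefore equivalent to
$$
\widehat H(q_k)=A(q_k)^2+\delta a(q_k)C(q_k),\qquad C(t)=A_2(t+I)+2A_1+\delta(a_2+a_3I).
$$

By (\ref{AB}), $B=-A_2t^3+B_2t^2+\dots$ with $B_2=\delta a_2+(A_2+\delta a_3)I$, and so $C=A_2t+2A_1+B_2$. Hence the terms $t^4$ and $t^3$ cancel in $A^2+BC$. Since $B(q_k)=\delta a(q_k)$, this quadratic polynomial agrees with $\widehat H$ at three points. Thus
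$$
\widehat H=A^2+BC ,
$$
and (\ref{sep}) follows on putting $t=\lambda_k$.

Now let $d$ denote the differential on the phase space at fixed $t$. Consider the 1-form
$$
\Omega(t)=\frac{A}{a}\Bigl(\frac{dB}{B-\delta a}-\frac{dB}{B}\Bigr)=\frac{\delta A\,dB}{B\,(B-\delta a)} .
$$
It is rational in $t$, and its finite poles are the $\lambda_k$ and the $q_k$. At a generic point of the phase space they are simple, with residues $\mu_k\,d\lambda_k$ and $-(p_k-\frac\delta2\sigma_k)\,dq_k$. At infinity,
$$
\Omega=-\frac{\delta\,dA_2}{A_2+\delta a_3}\,\frac1t+O(t^{-2}).
$$
The residue theorem gives
$$
\sum_k\mu_k\,d\lambda_k=\sum_kp_k\,dq_k-\delta\,d\Bigl(\log(A_2+\delta a_3)+\frac12\sum_{i<j}\log(q_i-q_j)\Bigr),
$$
so the transformation is canonical.
\end{proof}

The inverse transformation is also explicit. The polynomial $A$ interpolates the values $a(\lambda_k)\mu_k$ at the points $\lambda_k$, and
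\begin{equation}\label{inv}
Q(t)=\frac{A_2\prod_k(t-\lambda_k)+\delta a(t)}{A_2+\delta a_3}.
\end{equation}
The momenta $p_k$ are then found from (\ref{AB}).

Let $t_r$ be the time of the flow of $H_r$. Jacobi's method applied to (\ref{sep}) gives
\begin{equation}\label{quad}
\sum_{k=1}^3\int^{\lambda_k}\frac{\lambda^{2-r}\,d\lambda}{2a(\lambda)\sqrt{\widehat H(\lambda)}}=t_r+\mathrm{const},\qquad r=0,1,2 .
\end{equation}
Since $\widehat H$ is quadratic, these integrals are elementary for every $a$. Formulas (\ref{inv}) and (\ref{quad}) give the general solution. For $a=1$, formula (\ref{inv}) shows that $\delta$ only shifts $q_1q_2q_3$ by $-\delta/A_2$, in agreement with the solution in \cite{Mar}.

For generic $a$ the quadratures can be inverted in closed form.

\begin{statement}
Let $a$ have three distinct zeroes $r_1,r_2,r_3$, and let $\tau_s$ be the time of the flow of $\widehat H(r_s)=\theta_s^2$. On a generic solution, the elementary symmetric functions of $q_1,q_2,q_3$ are rational functions of the three exponentials $\exp\bigl(2a'(r_s)\theta_s\tau_s\bigr)$.
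\end{statement}

\begin{proof}
Let $w$ be a rational parameter on the conic $Y^2=\widehat H(\lambda)$. Let $w_k$ correspond to the point $(\lambda_k,A(\lambda_k))$ and $w_s^\pm$ to the point $(r_s,\pm\theta_s)$. We choose the parameter so that these values are finite. The derivative of $\widehat H(\lambda)$ with respect to $\widehat H(r_s)$ is $a(\lambda)/\bigl(a'(r_s)(\lambda-r_s)\bigr)$. So (\ref{quad}) becomes
$$
\sum_k\int^{w_k}\frac{d\lambda}{(\lambda-r_s)Y}=2a'(r_s)\tau_s+\mathrm{const}.
$$
The only poles of this differential are simple poles at $w_s^\pm$, with residues $\pm1/\theta_s$. Hence the monic cubic $\Pi(w)=\prod_k(w-w_k)$ satisfies
$$
\Pi(w_s^+)=\kappa_s\,e^{2a'(r_s)\theta_s\tau_s}\,\Pi(w_s^-),\qquad s=1,2,3,
$$
with constants $\kappa_s$. These are three linear equations for the coefficients of $\Pi$. Their solution is isolated, and hence unique, because the Jacobian of (\ref{quad}) is nonzero. Thus the coefficients of $\Pi$ are rational in the exponentials. The coefficients of $A$ and of $\prod_k(t-\lambda_k)$ are symmetric rational functions of the $w_k$, and (\ref{inv}) completes the proof.
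\end{proof}

We have classified the commutative quasi-St\"ackel systems satisfying (\ref{N}) in all dimensions. Conic blocks have at most three degrees of freedom, and the only larger blocks are (\ref{La})--(\ref{Lc}). Every block with at least three degrees of freedom has been integrated by explicit quadratures. We have not treated the St\"ackel matrices which violate (\ref{N}), nor the separation of variables in the two-dimensional blocks.

\end{document}
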